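# Privately Estimating the Unseen by Counting Distinct Elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acharya, Kamath, Sun and Zhang bounded the number of samples needed to estimate support coverage, support size and entropy under $\varepsilon$-differential privacy. Their proofs rest on several earlier estimators and lower bounds. We give a short proof of all three theorems that imports none of these.

The sublinear upper bounds follow from one lemma, which extrapolates the number of distinct elements in a sample. The lower bounds follow from Taylor's theorem and one partial fraction expansion. The two sides match up to constant factors, closing the gaps in the original statements.

## 1 Introduction

How much machinery does it take to learn about the unseen part of a distribution while protecting the sample? Acharya, Kamath, Sun and Zhang [AKSZ18] showed that privacy costs little for three properties:

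- **Support Coverage:** the expected number of distinct symbols in $m$ draws.
- **Support Size:** the number of symbols of positive probability.
- **Entropy:** the Shannon entropy.

Their argument is brief because its hardest steps are cited. It uses the bias analysis of the smoothed Good–Toulmin estimator [OSW16], a low-sensitivity version of the best-polynomial entropy estimator [WY16, ADOS17], and variance bounds for the empirical entropy [JVHW17]. It also uses a coupling lemma [ASZ18] and the non-private lower bounds [OSW16, WY16]. We replace this whole chain.

**Theoretical Results.** We prove the upper and lower bounds of all three main theorems of [AKSZ18], including their non-private terms. The proof needs no Poissonization, no best polynomial approximation and no duality. It determines each sample complexity up to a constant factor. In particular, the denominator $\log(\varepsilon k)$ in their support size upper bound is necessary.

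**Techniques.** The number $D_t$ of distinct symbols among the first $t$ samples has sensitivity at most one and variance at most its mean. A linear combination of the $D_t$ with small coefficients is therefore concentrated and cheap to privatize. Controlling its bias amounts to approximating a monomial by a polynomial of low degree. This gives support coverage, and the other two properties reduce to it.

For the lower bounds, we view a test's acceptance probability as a polynomial in the distribution. Privacy makes all its derivatives small. By Taylor's theorem, a test can barely distinguish two random probability masses whose low moments agree. One calculation thus covers both the statistical cost and the privacy cost.

**Related Work.** The closest work is by Lyu and Huang [LH26], on non-private entropy estimation with bounded memory. They expand entropy in expected distinct counts, following [Zha12, CWJ13]. They then extrapolate the tail of the series from equally spaced prefixes and control the noise by the $\ell_1$ norm of the coefficients. Our entropy estimator has the same design, for which we claim no novelty. Where they approximate a function specific to entropy, our Lemma 3 extrapolates each coverage value, even on infinite alphabets, and so serves all three problems. Other routes to private estimators use piecewise polynomials [HO19] or private anonymized histograms [Sur19].

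The monomial approximation is due to Newman and Rivlin [NR76], and we use the random walk proof presented in [SV14]. Lower bounds by moment matching come from [RRSS09, VV11, WY16, WY19]. Our priors have the general form of Wu and Yang's, and we compare them by Lindeberg's replacement method. Interpolating at the squares and a few extra points is borrowed from Špalek's dual polynomial for OR [Špa08]. The reduction between support size and coverage is from [OSW16], and the two-point instances are adapted from [AKSZ18, WY16].

## 2 Preliminaries

Logarithms are natural, and $0\log 0=0$. An estimator receives $n$ independent samples from a distribution $p$ on a countable set. Two datasets are *neighbors* if they differ in one entry. An estimator is $\varepsilon$*-differentially private* ($\varepsilon$-DP) if passing to a neighbor multiplies the probability of any output event by at most $e^\varepsilon$. It estimates $f$ with *tolerance* $\tau$ on a class of distributions if, for every $p$ in the class, its output is within $\tau$ of $f(p)$ with probability at least $2/3$.

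The *sensitivity* $\Delta(F)$ of a statistic $F$ is its largest change between neighbors. Both $\Delta$ and the standard deviation $\operatorname{sd}$ satisfy the triangle inequality.

**Lemma 1** (Laplace mechanism [DMNS06]). *Suppose that $|\mathbb EF-f(p)|$, $\operatorname{sd}(F)$ and $\Delta(F)/\varepsilon$ are at most $\tau/8$ throughout the class. Adding Laplace noise of scale $\Delta(F)/\varepsilon$ to $F$ gives an $\varepsilon$-DP estimator with tolerance $\tau$.*

*Proof.* A shift by at most $\Delta(F)$ changes the noise density by a factor of at most $e^\varepsilon$. The root mean square error is at most $(2+\sqrt2)\tau/8\le\tau/2$, so the failure probability is at most $1/4$. ∎

For lower bounds, fix an $\varepsilon$-DP estimator and a threshold. Let $\varphi(x_1,\dots,x_n)$ be the probability that the output exceeds the threshold, and put $\Phi(p)=\mathbb E_p\varphi$. Between neighbors, $\varphi$ changes by at most $1-e^{-\varepsilon}\le\varepsilon$.

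This is the only consequence of privacy that the lower bounds use, and a change of at most $1$ is automatic. We therefore assume $\varepsilon\le1$. The results for $\varepsilon=1$ also hold for larger $\varepsilon$, and without privacy.

**Lemma 2.** *Let $\delta=d_{\rm TV}(p,q)$ and $G(t)=\Phi((1-t)p+tq)$. Then*
$$|G^{(r)}(t)|\le\varepsilon(2n\delta)^r\qquad(r\ge1,\ 0\le t\le1).$$
*If $p,q$ lie in the class and $|f(p)-f(q)|>2\tau$, then tolerance $\tau$ requires*
$$n=\Omega\left(\frac1{\varepsilon\delta}+\frac1{\chi^2(q\|p)}\right).$$

*Proof.* By the product rule, $G^{(r)}(t)$ is a sum of at most $n^r$ terms. Each integrates $\varphi$ against $q-p$ in $r$ coordinates and against a distribution in the others. Since $q-p$ has total mass zero, the first of these $r$ integrations leaves a function bounded by $\varepsilon\delta$. Each further one multiplies the bound by at most $2\delta$.

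For the second claim, put the threshold midway between $f(p)$ and $f(q)$. Then $|\Phi(p)-\Phi(q)|\ge1/3$. This difference is at most $2\varepsilon n\delta$ by the case $r=1$. By Pinsker's inequality it is also at most $\sqrt{n\,\mathrm{KL}(q\|p)/2}\le\sqrt{n\chi^2(q\|p)/2}$. ∎

### 2.1 Problems of Interest

The parameters $m,k\ge2$ are integers. In each problem, $C(f,\alpha,\varepsilon)$ is the least $n$ for which an $\varepsilon$-DP estimator with the stated tolerance exists.

**Support Coverage.** Estimate $S_m(p)=\sum_x\bigl(1-(1-p_x)^m\bigr)$ with tolerance $\alpha m$, for arbitrary $p$.

**Support Size.** Estimate $S(p)=|\{x:p_x>0\}|$ with tolerance $\alpha k$, when every nonzero $p_x$ is at least $1/k$. On this class,
$$0\le S-S_m=\sum_{x:\,p_x>0}(1-p_x)^m\le ke^{-m/k}.\tag{1}$$

**Entropy.** Estimate $H(p)=-\sum_xp_x\log p_x$ with tolerance $\alpha$, when $p$ has at most $k$ nonzero entries.

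## 3 Statement of Results

The upper bounds below hold for all $\alpha\le1/2$, and for entropy for all $\alpha\le\log k$. Larger $\alpha$ requires no samples. The lower bounds hold for $\alpha$ below an absolute constant, as do the non-private bounds imported by [AKSZ18].

**Theorem 1.** *For support coverage,*
$$C(S_m,\alpha,\varepsilon)=\Theta\left(\frac{m\log(1/\alpha)}{\log(2+\varepsilon m)}+\frac1{\alpha^2}+\frac1{\alpha\varepsilon}\right).$$

**Theorem 2.** *For support size, with $\alpha\ge1/(4k)$,*
$$C(S,\alpha,\varepsilon)=\Theta\left(\frac{k\log^2(1/\alpha)}{\log(2+\varepsilon k)}+\frac1{\alpha\varepsilon}\right).$$

Rounding the output shows that every smaller $\alpha$ has the same complexity as $\alpha=1/(4k)$.

**Theorem 3.** *For entropy,*
$$C(H,\alpha,\varepsilon)=\Theta\left(\frac{k}{\alpha\log(2+\varepsilon k)}+\frac{\log^2k}{\alpha^2}+\frac{\log(k/\alpha)}{\alpha\varepsilon}\right).$$

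We now compare these with Theorems 1–3 of [AKSZ18]. Their lower bounds follow at once, because $\log(2+\varepsilon k)\le2\log k$, and likewise for $m$.

Their upper bounds for coverage and support size amount to our first terms, with $\log(\varepsilon m)$ and $\log(\varepsilon k)$ as denominators. These implicitly require that $\alpha$ not be too small. For instance, at $\varepsilon=m^{-1/2}$ and $\alpha=m^{-0.9}$, their stated upper bound is $O(m)$ while their lower bound is $\Omega(m^{1.4})$. Their proof assumes $\alpha\varepsilon m>2$, and the later account [Zha21] separates the regimes. Since Theorems 1 and 2 are tight, they give the original upper bounds wherever those are true.

For entropy, write $K=k/\alpha$ and $v=1/(\alpha\varepsilon)$. Their two upper bounds are
$$O(K+v\log v)\qquad\text{and}\qquad O\left(\frac K{\lambda^2\log k}+v^{1+\lambda}\right)\quad\text{for fixed }\lambda\in(0,1],$$
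each plus $O(\log^2(\min\{k,n\})/\alpha^2)$. This last term is our middle term, since $n=\Omega(k/\log^2k)$ in these bounds. Our other two terms are
$$\frac K{\log(2+K/v)}+v\log K.$$
Their first bound follows from $v\log K\le v\log v+K$. For the second, if $K\le v^{1+\lambda}$, both terms are $O(v^{1+\lambda})$. Otherwise $v\le K^{1-\lambda/2}$, and both are $O(K/(\lambda^2\log K))$, where $\log K=\Omega(\log k)$.

## 4 Algorithms and Analysis

We treat the three problems in turn, giving the upper bound first. Every algorithm applies Lemma 1 to an explicit statistic.

### 4.1 Support Coverage Estimation

#### 4.1.1 Upper Bound for Support Coverage Estimation

**Lemma 3.** *For integers $m\ge1$ and $n\ge d\ge1$, there is a statistic $\hat S_m$ of $n$ samples such that, whenever $p$ has at most $k\le\infty$ nonzero entries,*
$$|\mathbb E\hat S_m-S_m|\le4\min\{m,k\}\,e^{-nd/(8m)},\qquad\Delta(\hat S_m)\le3^d,\qquad\operatorname{sd}(\hat S_m)\le3^d\sqrt{\min\{m,k\}}.\tag{2}$$
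*If $m\le n$, then moreover*
$$\mathbb E\hat S_m=S_m,\qquad\Delta(\hat S_m)\le\frac{2m}n,\qquad\operatorname{sd}(\hat S_m)\le\sqrt{\frac{2m\min\{m,k\}}n}.\tag{3}$$

*Proof.* The count $D_t$ has mean $S_t$ and sensitivity at most $1$. The indicators that different symbols appear are negatively correlated, since $(1-p_x-p_y)^t\le(1-p_x)^t(1-p_y)^t$. Hence $\operatorname{Var}D_t\le S_t\le\min\{t,k\}$.

If $m\le n$, average the distinct counts of $\lfloor n/m\rfloor\ge n/(2m)$ disjoint blocks of length $m$. This gives (3), which implies (2).

If $m>n$, put $s=\lfloor n/d\rfloor\ge n/(2d)$ and write $m=sM+r$ with $0\le r<s$. Let $W$ be a sum of $M$ independent uniform signs, so that
$$(\cos\omega)^M=\mathbb Ee^{iW\omega}=\mathbb E\cos W\omega.$$
Let $J=|W|$ if $|W|<d$, and $J=0$ otherwise. Using the Chebyshev polynomials $T_j(\cos\omega)=\cos j\omega$, define
$$Q(y)=\mathbb E\,T_J(y)=\sum_{j=0}^{d-1}c_jy^j,\qquad\hat S_m=\sum_{j=0}^{d-1}c_jD_{r+sj}.$$
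This uses at most $sd\le n$ samples. The recurrence $T_{j+1}=2yT_j-T_{j-1}$ gives $\sum_j|c_j|\le3^d$, which proves the bounds on $\Delta$ and $\operatorname{sd}$.

For the bias, write $y_x=(1-p_x)^s=\cos\omega_x$. Since $\sum_jc_j=Q(1)=1$,
$$S_m-\mathbb E\hat S_m=\sum_x(1-p_x)^r\bigl(Q(y_x)-y_x^M\bigr)=\sum_x(1-p_x)^r\,\mathbb E\bigl[(1-\cos W\omega_x)\mathbf 1_{|W|\ge d}\bigr].$$
As $W$ is an integer, $0\le1-\cos W\omega_x\le W^2(1-\cos\omega_x)\le W^2sp_x$. Also $1-\cos W\omega_x\le2$. Summing over the support, the bias is at most
$$\min\Bigl\{2k\Pr(|W|\ge d),\ s\,\mathbb E\bigl[W^2\mathbf 1_{|W|\ge d}\bigr]\Bigr\}.$$
Hoeffding's inequality gives $\Pr(|W|\ge d)\le2e^{-d^2/(2M)}\le2e^{-nd/(4m)}$. By Cauchy–Schwarz and $\mathbb EW^4\le3M^2$, the second entry is at most $\sqrt6\,m\,e^{-nd/(8m)}$. ∎

All three upper bounds use the same degree. With $N=m$ for coverage and $N=k$ otherwise, set
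$$u=2+\varepsilon N,\qquad d=\lceil\tfrac18\log_3u\rceil,\qquad\text{so that}\quad d=\Theta(\log u),\quad3^d\le3u^{1/8}.\tag{4}$$
We say we are in the *extrapolation regime* if $\alpha\ge u^{-1/4}$ and $u$ exceeds a sufficiently large absolute constant. In that regime,
$$\max\left\{\frac{3^d}{\sqrt N},\frac{3^d}{\varepsilon N}\right\}\le\frac{3u^{1/8}}{\sqrt{u-2}}\le\frac\alpha8.\tag{5}$$
Outside it, $\log u=O(\log(1/\alpha))$ for $\alpha\le1/2$.

To prove the upper bound of Theorem 1 in the extrapolation regime, take $n=\lceil8m\log(32/\alpha)/d\rceil$. By (2) and (5), Lemma 1 applies with $\tau=\alpha m$. Outside the regime, (3) shows that $O(m+1/\alpha^2+1/(\alpha\varepsilon))$ samples suffice, and $m=O(m\log(1/\alpha)/\log u)$. ∎

#### 4.1.2 Lower Bound for Support Coverage Estimation

Let $p_\theta$ put mass $1-\theta$ on one symbol and spread the rest evenly over $m$ others. For $\theta\le1/4$,
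$$\frac{\mathrm d}{\mathrm d\theta}S_m(p_\theta)=m\bigl((1-\theta/m)^{m-1}-\theta^{m-1}\bigr)\ge m(1-2\theta)\ge m/2.$$
The choices $\theta=1/8$ and $\theta=1/8+5\alpha$ have total variation distance $5\alpha$ and $\chi^2$-divergence $O(\alpha^2)$. Lemma 2 gives $n=\Omega(1/\alpha^2+1/(\alpha\varepsilon))$. If $\alpha<1/m$, this also covers the first term of Theorem 1.

For $\alpha\ge1/m$ we use the lower bound of Theorem 2, proved independently in Section 4.2.2. Put $k=\lfloor m/\log(1/\alpha)\rfloor$ and $\beta=3\alpha\log(1/\alpha)$. Then $m\le2k\log(1/\alpha)$ and $\beta k\ge1$. By (1), an estimator of $S_m$ with tolerance $\alpha m$ estimates $S$ with tolerance $\alpha m+\alpha k\le\beta k$. Therefore
$$n=\Omega\left(\frac{k\log^2(1/\beta)}{\log(2+\varepsilon k)}\right)=\Omega\left(\frac{m\log(1/\alpha)}{\log(2+\varepsilon m)}\right).\qquad∎$$

### 4.2 Support Size Estimation

#### 4.2.1 Upper Bound for Support Size Estimation

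In the extrapolation regime, use $\hat S_m$ with $m=\lceil k\log(16/\alpha)\rceil$ and $n=\lceil8m\log(64/\alpha)/d\rceil$. By (1) and (2), its bias as an estimate of $S$ is at most $\alpha k/8$. By (5), Lemma 1 applies with $\tau=\alpha k$.

Outside the regime, it suffices to achieve $n=O(k\log(1/\alpha)+1/(\alpha\varepsilon))$. As in later versions of [AKSZ18], we use a clipped count,
$$F=\sum_x\min\{1,2kN_x/n\},$$
where $N_x$ is the number of occurrences of $x$. Its sensitivity is at most $2k/n$. For $p_x\ge1/k$, the Chernoff bound gives $\Pr(N_x<n/(2k))\le e^{-n/(8k)}$. Since $0\le S-F\le k$,
$$\mathbb E(S-F)^2\le k\,\mathbb E(S-F)\le k^2e^{-n/(8k)}.$$
This bounds both the squared bias and the variance, so Lemma 1 applies. ∎

#### 4.2.2 Lower Bound for Support Size Estimation

The next two lemmas also serve for entropy.

**Lemma 4.** *Let $a\ge1$, let $d\ge a$ be an integer, and put $b=4d^2/a^2$ and $\gamma=e^{-20a}$. There are random variables $U,V\in\{0\}\cup[1,b]$ with equal first $d$ moments and with $\mathbb EU^2,\mathbb EV^2\le1/100$, such that*
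$$\Pr(U\ne0)-\Pr(V\ne0)=\gamma,\qquad\mathbb E[V\log V]-\mathbb E[U\log U]\ge\frac\gamma{5a^2}.$$

*Proof.* For $z\in\{-2,-1,0\}\cup\{1^2,2^2,\dots,d^2\}$, let $x_z=3+z/a^2\in[1,b]$. Expand in partial fractions:
$$R(t)=\prod_z\frac{x_z}{x_z+t}=\sum_zw_z\frac{x_z}{x_z+t},\qquad w_z=\prod_{z'\ne z}\frac{3a^2+z'}{z'-z}.$$
Setting $t=0$ gives $\sum_zw_z=1$. Expanding at infinity, where $R(t)=O(t^{-d-3})$, gives $\sum_zw_zx_z^r=0$ for $1\le r\le d$. Integrating, and using $\sum_zw_zx_z=0$, gives
$$-\sum_zw_zx_z\log x_z=\int_0^\infty R(t)\,\mathrm dt\ge\int_0^\infty e^{-t\sum_z1/x_z}\,\mathrm dt\ge\frac1{3+\pi^2a^2/6}\ge\frac1{5a^2}.$$

To bound the weights, note that
$$\prod_{i\ge1}\Bigl(1+\frac{3a^2}{i^2}\Bigr)=\frac{\sinh(\sqrt3\pi a)}{\sqrt3\pi a}\le e^{6a},\qquad\prod_{\substack{1\le i\le d\\ i\ne j}}\frac{i^2}{|i^2-j^2|}=\frac{2\,(d!)^2}{(d-j)!\,(d+j)!}\le2.$$
Hence $|w_z|\le(3a^2)^2e^{6a}$ for $z\le0$, and $|w_{j^2}|\le2(3a^2/j^2)^3e^{6a}$ for $1\le j\le d$. Since $x_{j^2}\le4j^2$,
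$$\sum_z|w_z|x_z^2\le2000\,a^6e^{6a}\le\frac1{100\gamma}.$$
Give $U$ mass $\gamma w_z$ at each $x_z$ with $w_z>0$. Give $V$ mass $\gamma|w_z|$ at each $x_z$ with $w_z<0$. Put the remaining mass of each at $0$. ∎

Now take $d=\lceil a+3+\log(2+\varepsilon k)\rceil$ in Lemma 4. Assume $k\ge8d^2$, so that $b\le k/2$. Given a scale $\rho\in(0,1]$ and independent copies $U_1,\dots,U_{k-1}$ of $U$, define
$$p^U_i=\frac{\rho U_i}k\quad(1\le i<k),\qquad p^U_0=1-\sum_{i\ge1}p^U_i.$$
Define $p^V$ likewise. A sum $\Sigma$ of fewer than $k$ independent variables, each distributed as $U$ or $V$, has mean and variance at most $k/100$. By Chebyshev's inequality,
$$\Pr(\Sigma>k/2)\le\frac1{20k}.\tag{6}$$
So, except with this probability, $p^U$ is a distribution with $p^U_0\ge1/2$. The same holds for $p^V$.

**Lemma 5.** *Suppose that, for some $\xi$, each of the following events has probability at least $0.9$:*

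- *$p^U$ lies in the class and $f(p^U)>\xi+\tau$;*
- *$p^V$ lies in the class and $f(p^V)<\xi-\tau$.*

*Then every $\varepsilon$-DP estimator with tolerance $\tau$ uses $n>a^2k/(60\rho d)$ samples.*

*Proof.* Use the threshold $\xi$, and set $\Phi=0$ on vectors that are not distributions. Accuracy gives $\mathbb E\Phi(p^U)\ge0.6$ and $\mathbb E\Phi(p^V)\le0.4$.

Suppose $n\le a^2k/(60\rho d)$. Replace the $U_i$ by the $V_i$ one at a time. At each step, condition on the other variables, and suppose their sum is at most $k/2$. As the current variable runs over $[0,b]$, the vector traces a segment of distributions of total variation length $\rho b/k$. By Lemma 2 and Taylor's theorem, $\Phi$ differs from a polynomial of degree less than $d$ in this variable by at most
$$\frac{\varepsilon(2n\rho b/k)^d}{d!}\le\varepsilon\left(\frac{2en\rho b}{kd}\right)^d\le\varepsilon\left(\frac{8e}{60}\right)^d\le\varepsilon e^{-d}.$$
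The polynomial has the same mean under $U$ and $V$. By (6), each step therefore changes $\mathbb E\Phi$ by at most $2\varepsilon e^{-d}+1/(20k)$. The total change is at most $2e^{-3}+1/20<0.2$, a contradiction. ∎

We now prove the lower bound of Theorem 2. The uniform distributions on $k$ symbols and on $k-\lfloor2\alpha k\rfloor-1$ of them are at total variation distance at most $6\alpha$. Lemma 2 gives $n=\Omega(1/(\alpha\varepsilon))$.

For the first term, put $\rho=1$ and $\beta=2\sqrt\alpha\ge k^{-1/2}$, and choose $a$ so that $\gamma=10\beta$. For small $\alpha$ we have $a\ge1$ and $a=\Theta(\log(1/\alpha))$. Also $k\ge1/(4\alpha)$ is large and $d=O(\log k)$, so $k\ge8d^2$.

When $p^U_0\ge1/2$, the vector $p^U$ lies in the class and $S(p^U)=1+|\{i:U_i\ne0\}|$. This count has variance at most $k/100$, so it is within $\beta k$ of its mean with probability at least $0.99$. The same holds for $V$, and the means differ by $(k-1)\gamma\ge5\beta k$. Lemma 5 applies with $\tau=\alpha k$ and gives
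$$n=\Omega\left(\frac{k\log^2(1/\alpha)}{\log(1/\alpha)+\log(2+\varepsilon k)}\right).$$
If $\alpha\ge(2+\varepsilon k)^{-2}$, this is the first term of Theorem 2. Otherwise $1/(\alpha\varepsilon)\ge k/\sqrt\alpha$, which already dominates that term. ∎

### 4.3 Entropy Estimation

#### 4.3.1 Upper Bound for Entropy Estimation

The logarithmic series gives $-x\log x=\sum_{m\ge2}\frac{1-(1-x)^m-x}{m(m-1)}$ on $[0,1]$. Summing over symbols yields the identity of [Zha12, CWJ13]:
$$H=\sum_{m\ge2}\frac{S_m-1}{m(m-1)}.$$
With $d$ as in (4) and $B=\lceil16k/\alpha\rceil$, use the statistic
$$\hat H=\sum_{m=2}^B\frac{\hat S_m-1}{m(m-1)}.$$
Apply (3) to the terms with $m\le n$. Apply (2) to the others, whose weights $1/(m(m-1))$ total at most $1/n$. The triangle inequality gives
$$\Delta(\hat H)\le\frac{2+2\log B+3^d}n,$$
$$\operatorname{sd}(\hat H)\le\sum_{m\ge2}\frac{\sqrt{2m\min\{m,k\}/n}}{m(m-1)}+\frac{3^d\sqrt k}n=O\left(\frac{\log k}{\sqrt n}\right)+\frac{3^d\sqrt k}n,$$
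$$|\mathbb E\hat H-H|\le\frac kB+4k\sum_{m\ge2}\frac{e^{-nd/(8m)}}{m(m-1)}\le\frac\alpha{16}+\frac{64k}{nd}.$$
The last step bounds the $m$th summand by $\int_{1/m}^{1/(m-1)}e^{-ndt/16}\,\mathrm dt$.

By (4), $d\,3^d=O(\sqrt u)$. Hence $3^d\sqrt k=O(k/d)$ and $3^d/\varepsilon=O(k/d+1/\varepsilon)$. Lemma 1 therefore applies with $\tau=\alpha$ and
$$n=O\left(\frac k{\alpha d}+\frac{\log^2k}{\alpha^2}+\frac{\log(k/\alpha)}{\alpha\varepsilon}\right).\qquad∎$$

#### 4.3.2 Lower Bound for Entropy Estimation

Let $p_\theta$ put mass $1-\theta$ on one symbol and spread the rest evenly over $k-1$ others. For $0<\theta\le1/4$, the derivative of $H(p_\theta)$ is $\log\frac{(k-1)(1-\theta)}\theta\ge\log k$. Lemma 2, applied to $\theta=1/8$ and $\theta=1/8+3\alpha/\log k$, gives $n=\Omega(\log^2k/\alpha^2)$.

Next take $\theta=3\alpha/\log(k/\alpha)\le\alpha/2$. Then $H(p_\theta)\ge\theta\log\frac{k-1}\theta\ge3\alpha$. Comparing with $\theta=0$ gives $n=\Omega(\log(k/\alpha)/(\alpha\varepsilon))$.

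It remains to prove the first term. We may assume that $k$ is large and $\alpha\ge1/k$, since otherwise $k/\alpha=O(1/\alpha^2)$. Use the priors of Section 4.2.2 with $a=1$ and $\rho=70\alpha/\gamma\in[1/k,1]$.

Write $g(x)=-x\log x$ and $A^U=\sum_{i\ge1}g(p^U_i)$, so that $H(p^U)=A^U+g(p^U_0)$ whenever $p^U$ is a distribution. Since $\mathbb EU=\mathbb EV$, Lemma 4 gives
$$\mathbb EA^U-\mathbb EA^V=\frac{(k-1)\rho}k\bigl(\mathbb E[V\log V]-\mathbb E[U\log U]\bigr)\ge\frac{\rho\gamma}{10}=7\alpha.$$
For $i\ge1$, each nonzero $p^U_i$ lies in $[k^{-2},1]$, so $0\le g(p^U_i)\le2p^U_i\log k$. Thus both $A^U$ and $p^U_0$ have variance $O(\alpha^2\log^2k/k)$, and likewise for $V$.

The masses $p^U_0$ and $p^V_0$ have the same mean $\mu\ge1/2$, and $g$ is $1$-Lipschitz on $[1/2,1]$. For large $k$, Chebyshev's inequality and (6) show that, with probability at least $0.9$, $p^U$ is a distribution whose entropy is within $2\alpha$ of $\mathbb EA^U+g(\mu)$. The same holds for $V$, and the two centers are at least $7\alpha$ apart. Lemma 5 applies with $\tau=\alpha$ and gives
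$$n>\frac k{60\rho d}=\Omega\left(\frac k{\alpha\log(2+\varepsilon k)}\right).\qquad∎$$
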